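\documentclass{amsart}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\Tau}{\mathcal T}
\newcommand{\FG}{\mathsf F}
\newcommand{\AG}{\mathsf A}
\newcommand{\Lc}{\mathsf L}
\newcommand{\LB}{\mathit{LB}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\cof}{\mathsf{cof}}
\newcommand{\cf}{\mathsf{cf}}
\newcommand{\cov}{\mathsf{cov}}

\begin{document}

\title[The Cofinal Type of Free Topological Groups]{The Cofinal Type and the Character\\ of Free Topological Groups}
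\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the cofinal (Tukey) type and the character of the free topological group $\FG(X)$ of every Tychonoff space $X$. Let $X$ be non-discrete, let $\U_X$ be its universal uniformity, and let $\lambda$ be the supremum of $\w$ and the sizes of discrete families of non-empty open sets in $X$. Unless this supremum is weakly inaccessible and not attained, $\chi(\FG(X))=\cof(\U_X^\lambda)$, and the poset of neighborhoods of the unit in $\FG(X)$ is Tukey equivalent to
\begin{itemize}
\item $(\U_X\times C(X))^\lambda$, if $X$ is not a $P$-space;
\item $(\U_X\times C(X,\theta))^\lambda$, if $X$ is a $P$-space and $\theta$ is the additivity of $\U_X$.
\end{itemize}
So in the first case the cofinal type of $\FG(X)$ is the $\lambda$-th power of the cofinal type of the free locally convex space $\Lc(X)$. We also give formulas that cover the inaccessible case. The character is computed for all uniform spaces, and the cofinal type for all uniform spaces with a base of point-finite covers. As an application we answer, in ZFC, a question of Gong and Peng.
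\end{abstract}
\maketitle

\tableofcontents

\section{Introduction and Main Results}

By the Birkhoff--Kakutani theorem, a topological group is metrizable as soon as its unit has a neighborhood base indexed by $\w$. The free topological group of a non-discrete space never has such a base. A basic problem about its topology is to find out what takes the place of $\w$.

For a topological group $G$ let $\Tau_e(G)$ be the set of all neighborhoods of the unit, ordered by reverse inclusion. The uniformity $\U_X$ of a uniform space $X$ is ordered in the same way. For posets $P,Q$ we write $P\succcurlyeq Q$ if some monotone map $P\to Q$ has cofinal image, and $P\cong Q$ if $P\succcurlyeq Q\succcurlyeq P$. For filters these relations coincide with Tukey reducibility and Tukey equivalence (see \cite[\S2]{BL}). The {\em character} $\chi(G)$ is the cofinality $\cof(\Tau_e(G))$. The {\em cofinal type} of $G$ is the Tukey class of $\Tau_e(G)$. It is a much finer invariant: it tells, for every directed poset $P$, whether $G$ has a {\em $P$-base}, that is, whether $P\succcurlyeq\Tau_e(G)$.

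Uniform spaces are assumed to be separated. Topological groups are Hausdorff and carry the two-sided uniformity. The {\em free topological group} $\FG_u(X)$ of a uniform space $X$ is the free group on the set $X$ with the strongest group topology that makes the inclusion of $X$ uniformly continuous. Every uniformly continuous map from $X$ to a topological group extends to a continuous homomorphism on $\FG_u(X)$. We write $\AG_u(X)$ and $\Lc_u(X)$ for the free Abelian topological group and the free locally convex space. A Tychonoff space is always given its universal (finest compatible) uniformity, and then the subscript $u$ is dropped.

The following was known for a non-discrete uniform space $X$.
\begin{enumerate}
\item[(a)] $\Tau_0(\AG_u(X))\cong\U_X^\w$ (Nickolas and Tkachenko \cite{NT}, Gartside \cite{Gart}).
\item[(b)] $\Tau_0(\Lc_u(X))\cong\U_X^\w\times C_u(X)$, where $C_u(X)$ is the poset of uniformly continuous real functions (Banakh and Leiderman \cite[4.3]{BL}).
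\item[(c)] If $X$ has density $d$, then $\U_X^{d}\succcurlyeq\Tau_e(\FG_u(X))$ (\cite[7.3]{BL}, see also \cite{LPT}).
\item[(d)] If $X$ is $\w$-narrow, then $\chi(\FG_u(X))=\cof(\U_X^\w)$ (\cite{NT}; for evaluations of such cardinals see \cite{CFHT}).
\item[(e)] If each entourage admits a net of size less than the additivity of $\U_X$, in particular if $X$ is compact, then $\Tau_e(\FG_u(X))\cong\U_X^\w$ (Gong and Peng \cite{GP}; for uncountable additivity see also \cite[\S7]{BL}).
\item[(f)] If a Tychonoff space $X$ is not a $P$-space, then $\FG(X)$ has an $\w^\w$-base if and only if $\Lc(X)$ has one \cite[1.2]{BL}.
\end{enumerate}
Thus the cofinal types of $\AG_u(X)$ and $\Lc_u(X)$ are known for all $X$. For the non-commutative group $\FG_u(X)$ we know of no earlier general formula, even for the character. Gong and Peng \cite[\S3]{GP} asked whether (e) extends to $\w$-narrow spaces.

In this paper we find such formulas. They involve three cardinals and one construction.

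The {\em additivity} $\add(X)$ of a non-discrete uniform space $X$ is the least size of a family of entourages whose intersection is not an entourage. A set $D\subset X$ is {\em uniformly discrete} if some entourage contains no pair of distinct points of $D$. Put
$$\lambda(X)=\w+\sup\{|D|:D\subset X\text{ is uniformly discrete}\}$$
(a cardinal sum), and let $\kappa(X)$ be the least uncountable regular cardinal that exceeds the size of every uniformly discrete subset of $X$. So $X$ is {\em $\w$-narrow} iff $\lambda(X)=\w$. For a Tychonoff space one may replace uniformly discrete sets by discrete families of non-empty open sets.

Clearly $\kappa(X)$ equals $\lambda(X)^+$ or $\lambda(X)$. In the second case we call $X$ {\em exceptional}. This happens exactly when the supremum $\lambda(X)$ is weakly inaccessible and not attained; in the notation of \cite{BL}, when $\cov^\sharp(X)$ is weakly inaccessible. In particular, ZFC does not prove that exceptional spaces exist.

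For a directed poset $P$ let $\LB(X,P)$ be the set of {\em uniformly locally bounded} functions $\varphi:X\to P$, ordered pointwise. These are the functions for which there is an entourage $U$ such that $\varphi$ is bounded on every ball $U[x]=\{y:(x,y)\in U\}$. We iterate this construction:
$$\U_X^{[0]}=\U_X,\qquad \U_X^{[n+1]}=\LB\big(X,\U_X^{[n]}\big).$$
Finally, $X$ is {\em point-finite} if each uniform cover of $X$ has a point-finite uniform refinement. Universal uniformities, $\w$-narrow spaces and spaces of uncountable additivity all have this property (Lemma~\ref{l:pf}).

\begin{theorem}\label{t:mainU}
Let $X$ be a non-discrete uniform space, $\theta=\add(X)$ and $\lambda=\lambda(X)$.
\begin{enumerate}
\item[\textup{(1)}] $\chi(\FG_u(X))=\sup\{\cof(\U_X^\mu):\w\le\mu<\kappa(X)\}$. In particular, $\chi(\FG_u(X))=\cof(\U_X^\lambda)$ if $X$ is not exceptional.
\item[\textup{(2)}] If $X$ is point-finite, then $\Tau_e(\FG_u(X))\cong\prod_{n\in\w}\U_X^{[n]}$.
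\item[\textup{(3)}] If $X$ is point-finite and not exceptional, then
$$\Tau_e(\FG_u(X))\cong\big(\U_X\times\LB(X,\theta)\big)^\lambda.$$
\item[\textup{(4)}] If the density of $X$ is less than $\kappa(X)$, then $\Tau_e(\FG_u(X))\cong\U_X^\lambda$. In particular, $\Tau_e(\FG_u(X))\cong\w^\lambda$ if $X$ is a metric space of density $\lambda$.
\end{enumerate}
\end{theorem}

For Tychonoff spaces the answer is complete and takes the following form. Here $C(X,\theta)$ is the poset of locally constant functions from $X$ to the cardinal $\theta$.

\begin{theorem}\label{t:mainT}
Let $X$ be a non-discrete Tychonoff space, $\theta=\add(X)$ and $\lambda=\lambda(X)$.
\begin{enumerate}
\item[\textup{(1)}] $\Tau_e(\FG(X))\cong\prod_{n\in\w}\U_X^{[n]}$ and $\chi(\FG(X))=\sup\{\cof(\U_X^\mu):\w\le\mu<\kappa(X)\}$.
\item[\textup{(2)}] If $X$ is not exceptional and is not a $P$-space, then
$$\Tau_e(\FG(X))\cong\big(\U_X\times C(X)\big)^\lambda\cong\Tau_0(\Lc(X))^\lambda.$$
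\item[\textup{(3)}] If $X$ is not exceptional and is a $P$-space, then
$$\Tau_e(\FG(X))\cong\big(\U_X\times C(X,\theta)\big)^\lambda.$$
\item[\textup{(4)}] If $X$ is metrizable, then $\lambda$ is the weight of $X$ and $\Tau_e(\FG(X))\cong\U_X^\lambda$. This poset is equivalent to $\w^\lambda$ if the set of non-isolated points of $X$ is $\sigma$-compact, and to $[2^\lambda]^{<\w}$ if $\lambda^\w=\lambda$.
\end{enumerate}
\end{theorem}

The proofs are completed in Sections~\ref{s:pf1} and \ref{s:pf2}, and use no axioms beyond ZFC. Section~\ref{s:ex} answers the question of Gong and Peng in the negative and describes exactly when their formula holds.

\begin{remark}
The main new ingredient is a self-similarity of the poset $\Tau=\Tau_e(\FG_u(X))$, proved in Theorem~\ref{t:lower}. One has $\Tau\succcurlyeq\Tau^D$ for each uniformly discrete set $D$, and $\Tau\succcurlyeq\LB(X,\Tau)$ for point-finite $X$. The idea of getting lower bounds from conjugates comes from \cite[9.1]{BL}, where homomorphisms to affine groups of ordered fields are used. We use instead wreath products and the step functions of Hartman and Mycielski \cite{HM}, which make it possible to iterate. The posets $\U_X^{[n]}$ are relatives of Isbell's semi-uniform products \cite{Isb} and of the uniform covering trees of \cite{NT}. The upper bound in Theorem~\ref{t:mainU}(2) is a reformulation of Pestov's neighborhood base \cite{P}.
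\end{remark}

\section{Reductions between posets}\label{s:posets}

Products of posets are ordered coordinatewise, a cardinal carries its well-order, and $[\lambda]^{<\theta}$ is the set of subsets of $\lambda$ of size $<\theta$, ordered by inclusion. We shall use the following facts without comment. The relation $\succcurlyeq$ is transitive and passes to products. If $P\succcurlyeq Q$, then $\cof(P)\ge\cof(Q)$. For infinite $\lambda$ the posets $(P^\lambda)^\lambda$ and $(P\times P)^\lambda$ are isomorphic to $P^\lambda$.

A poset is {\em $\theta$-directed} if its subsets of size $<\theta$ are bounded. We call a poset {\em complete} if it is directed and each bounded subset, including the empty one, has a least upper bound. Filters under reverse inclusion, infinite cardinals and the posets $[\lambda]^{<\theta}$ are complete, and so are products of complete posets.

Let $X$ be a non-discrete uniform space. Then $\theta=\add(X)$ is an infinite regular cardinal, $\U_X$ is $\theta$-directed, and
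\begin{equation}\label{eq:add}
\U_X\succcurlyeq\theta.
\end{equation}
Indeed, if $\bigcap_{\alpha<\theta}U_\alpha$ is not an entourage, then $U\mapsto\min\{\alpha:U\not\subset U_\alpha\}$ is a monotone map with cofinal image.

The next three lemmas are variants of standard arguments.

\begin{lemma}\label{l:code}
If $\lambda,\theta$ are infinite cardinals and $\theta$ is regular, then $\theta^\lambda\succcurlyeq[\lambda]^{<\theta}$.
\end{lemma}

\begin{proof}
Let $S$ be the set of ordinals $\beta\le\lambda$ of cofinality $\theta$. Since $\theta^\lambda\succcurlyeq\theta^S$, it suffices to deal with $\theta^S$. For $\beta\in S$ fix an increasing sequence $(\beta_i)_{i<\theta}$ cofinal in $\beta$. For $\xi<\lambda$ define $c_\xi\in\theta^S$ by $c_\xi(\beta)=\min\{i:\xi<\beta_i\}$ if $\xi<\beta$, and $c_\xi(\beta)=0$ otherwise. For $f\in\theta^S$ put $A_f=\{\xi<\lambda:c_\xi\le f\}$.

Suppose that $|A_f|\ge\theta$. The supremum $\beta$ of the first $\theta$ elements of $A_f$ belongs to $S$, and some $\xi\in A_f$ satisfies $\beta_{f(\beta)}\le\xi<\beta$. Then $c_\xi(\beta)>f(\beta)$, which is absurd. So $f\mapsto A_f$ is a monotone map $\theta^S\to[\lambda]^{<\theta}$. Its image is cofinal because $\theta^S$ is $\theta$-directed.
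\end{proof}

\begin{lemma}\label{l:top}
If $\lambda$ is infinite and $\lambda^\w=\lambda$, then $\w^\lambda\succcurlyeq[2^\lambda]^{<\w}$.
\end{lemma}

\begin{proof}
Let $I$ be the set of pairs $(A,s)$, where $A\subset\lambda$ is countable and $s=(s_n)_{n\in\w}$ is a sequence of subsets of $A$. Then $|I|=\lambda$. For $Z\subset\lambda$ let $c_Z(A,s)$ be the least $n$ with $Z\cap A=s_n$, or $0$ if there is no such $n$. Given distinct sets $Z_0,Z_1,\dots$, choose a countable $A$ on which their traces $s_n=Z_n\cap A$ are distinct. Then $c_{Z_n}(A,s)=n$ for all $n$. Hence the set $\{Z:c_Z\le f\}$ is finite for each $f\in\w^I$, and assigning this set to $f$ gives the reduction.
\end{proof}

\begin{lemma}\label{l:koenig}
If $P$ is a directed poset without a largest element and $\mu$ is an infinite cardinal, then $\cf(\cof(P^\mu))>\mu$.
\end{lemma}

\begin{proof}
The cardinal $\tau=\cof(P^\mu)=\cof((P^\mu)^\mu)$ is infinite. If $\cf(\tau)\le\mu$, then some cofinal subset of $(P^\mu)^\mu$ has the form $\bigcup_{i<\mu}A_i$ with $|A_i|<\tau$. Choose $p_i\in P^\mu$ lying below no element of the $i$-th projection of $A_i$. Then $(p_i)_{i<\mu}$ lies below no element of the union, a contradiction.
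\end{proof}

\section{Posets of uniformly locally bounded functions}\label{s:LB}

From now on $X$ is a non-discrete uniform space, and $\theta=\add(X)$, $\lambda=\lambda(X)$, $\kappa=\kappa(X)$. For an entourage $U$, a set $D\subset X$ is a {\em $U$-net} if $X=\bigcup_{d\in D}U[d]$. A maximal $(U\cap U^{-1})$-separated set is a uniformly discrete $U$-net. So each entourage has a net of size $\le\lambda$ and $<\kappa$. If $X$ is not totally bounded, it contains an infinite uniformly discrete set.

\begin{lemma}\label{l:pf}
The space $X$ is point-finite if its uniformity is universal, if it is $\w$-narrow, or if $\theta>\w$.
\end{lemma}

\begin{proof}
Let $\rho$ be a uniformly continuous pseudometric and let $B(x,r)$ denote its open balls. It suffices to find a point-finite uniform refinement of $\{B(x,3):x\in X\}$.

By Stone's theorem this cover has a locally finite $\rho$-open refinement. Every $\rho$-open cover is normal, so it is uniform for the universal uniformity.

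If $X$ is $\w$-narrow, write $X=\bigcup_{n\in\w}B(x_n,1)$ and put
$$C_n=B(x_n,3)\setminus\textstyle\bigcup_{k<n}B(x_k,1).$$
The family $(C_n)_{n\in\w}$ is point-finite. If $n$ is the least number with $\rho(x,x_n)<2$, then $B(x,1)\subset C_n$. So this family is a uniform cover.

If $\theta>\w$, then the equivalence relation $\{(x,y):\rho(x,y)=0\}$ is an entourage, and its classes form the required cover.
\end{proof}

Let $P$ be a complete poset. Then $\LB(X,P)$ is complete, with pointwise suprema. If $P$ is $\theta$-directed, then so is $\LB(X,P)$, because fewer than $\theta$ entourages can be replaced by their intersection. In particular, all the posets $\U_X^{[n]}$ are complete and $\theta$-directed. Evaluation at a point shows that $\LB(X,P)\succcurlyeq P$. If $X$ is totally bounded, then the constant functions are cofinal in $\LB(X,P)$, and so $\LB(X,P)\cong P$.

\begin{lemma}\label{l:index}
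Let $X$ be point-finite and let $P,Q$ be complete posets.
\begin{enumerate}
\item[\textup{(1)}] For every $\varphi\in\LB(X,Q)$ there are maps $\iota:X\to\lambda$ and $q:\lambda\to Q$ and an entourage $U$ such that $\varphi\le q\circ\iota$ and all the sets $\iota(U[x])$ are finite.
\item[\textup{(2)}] If $P\succcurlyeq Q$, then $\LB(X,P)\succcurlyeq\LB(X,Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Take a point-finite uniform cover $\C$ such that $\varphi$ is bounded on each member of $\C$. Choose a symmetric entourage $U$ and sets $\iota(x)\in\C$ with $U[x]\subset\iota(x)$ for all $x$. If $y\in U[x]$, then $x\in U[y]\subset\iota(y)$. Hence $\iota(U[x])$ is finite. As there is a $U$-net of size $\le\lambda$, we can identify $\iota(X)$ with a subset of $\lambda$. Put $q(C)=\sup\varphi(C)$ for $C\in\iota(X)$, and define $q$ arbitrarily elsewhere.
\smallskip

2. Let $f:P\to Q$ be monotone with cofinal image. Then $\psi\mapsto f\circ\psi$ is a monotone map $\LB(X,P)\to\LB(X,Q)$. Given $\varphi\le q\circ\iota$ as in (1), choose $p:\lambda\to P$ with $f\circ p\ge q$. The function $p\circ\iota$ takes finitely many values on each ball $U[x]$. So it belongs to $\LB(X,P)$, and $f\circ p\circ\iota\ge\varphi$.
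\end{proof}

The next theorem replaces all iterates of $\LB$ by a single power.

\begin{theorem}\label{t:collapse}
If $X$ is point-finite, then $\big(\U_X\times\LB(X,\theta)\big)^\lambda\succcurlyeq\prod_{n\in\w}\U_X^{[n]}$.
\end{theorem}

\begin{proof}
Denote the left-hand side by $R$. We first show that
\begin{equation}\label{eq:c1}
\U_X\times\LB(X,\theta)^\lambda\succcurlyeq\LB(X,\theta^\lambda).
\end{equation}
To a pair $(U,(\varphi_\eta)_{\eta<\lambda})$ assign the function $\psi:X\to\theta^\lambda$ given by
$$\psi(x)(\eta)=\min\{\varphi_\eta(y):y\in U[x]\}.$$
On the ball $U^{-1}[y]$ it is bounded by $(\varphi_\eta(y))_{\eta<\lambda}$, so $\psi\in\LB(X,\theta^\lambda)$. The assignment is monotone. Now let $\psi_0:X\to\theta^\lambda$ be bounded on all $U_0$-balls. Take a symmetric entourage $U$ with $U\circ U\subset U_0$ and put $\varphi_\eta(y)=\sup\{\psi_0(x)(\eta):x\in U[y]\}$. Each $\varphi_\eta$ is bounded in $\theta$ on all $U$-balls, and the resulting $\psi$ satisfies $\psi\ge\psi_0$. This proves \eqref{eq:c1}. By Lemmas~\ref{l:code} and \ref{l:index}(2) we conclude that $R\succcurlyeq\LB(X,[\lambda]^{<\theta})$.

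Next, every complete $\theta$-directed poset $Q$ satisfies
\begin{equation}\label{eq:c2}
\LB(X,[\lambda]^{<\theta})\times Q^\lambda\succcurlyeq\LB(X,Q).
\end{equation}
Indeed, send a pair $(s,q)$ to the function $x\mapsto\sup\{q(\xi):\xi\in s(x)\}$. This function is bounded wherever $s$ is bounded, and it depends monotonically on $(s,q)$. The image is cofinal by Lemma~\ref{l:index}(1), applied with $s(x)=\{\iota(x)\}$.

Clearly $R\succcurlyeq\U_X^{[0]}$. If $R\succcurlyeq\U_X^{[n]}$, then \eqref{eq:c2} gives
$$R\cong R\times R^\lambda\succcurlyeq\LB(X,[\lambda]^{<\theta})\times\big(\U_X^{[n]}\big)^\lambda\succcurlyeq\U_X^{[n+1]}.$$
Hence $R\cong R^\w\succcurlyeq\prod_{n\in\w}\U_X^{[n]}$.
\end{proof}

\section{Free topological groups: upper bounds}\label{s:upper}

In this and the next section $G=\FG_u(X)$ and $\Tau=\Tau_e(G)$. For an entourage $U$, a set $V\subset G$ and a point $x\in X$ put
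$$U^\pm=\{x^\e y^{-\e}:(x,y)\in U,\ \e=\pm1\},\qquad V^{[x]}=xVx^{-1}\cap x^{-1}Vx.$$
Each $V\in\Tau$ contains the set $U^\pm$ for some entourage $U$.

A {\em prenorm} on a group is a function $p$ with values in $[0,1]$ such that $p(e)=0$, $p(g^{-1})=p(g)$ and $p(gh)\le p(g)+p(h)$. By Markov's theorem \cite[\S3.3]{AT}, each $V\in\Tau$ contains the set $\{p<1\}$ for some continuous prenorm $p$ on $G$.

\begin{lemma}\label{l:cube}
Let $W\subset G$ be symmetric, $W^3\subset V$ and $U^\pm\subset W$. Then $W^{[x]}\subset V^{[y]}$ for all $(x,y)\in U$.
\end{lemma}

\begin{proof}
For $g\in W^{[x]}$ and $\e=\pm1$ we have
$$y^\e gy^{-\e}=(y^\e x^{-\e})(x^\e gx^{-\e})(x^\e y^{-\e})\in W^3.\qedhere$$
\end{proof}

We need the following theorem of Pestov (\cite{P}, see also \cite[7.2]{BL}). Let $(U_{g,m})_{g\in G,\,m\in\w}$ be any family of entourages and $A_m=\bigcup_{g\in G}gU_{g,m}^\pm g^{-1}$. Then the set
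\begin{equation}\label{eq:pestov}
\textstyle\bigcup_{n\ge1}\bigcup_{\pi\in S_n}A_{\pi(0)}\cdots A_{\pi(n-1)}
\end{equation}
is a neighborhood of the unit in $G$. Here $S_n$ is the permutation group of $\{0,\dots,n-1\}$.

\begin{theorem}\label{t:upper}
$\prod_{n\in\w}\U_X^{[n]}\succcurlyeq\Tau$.
\end{theorem}

\begin{proof}
Denote the product by $\Pi$. We have $\U_X^{[n]}\succcurlyeq\U_X^{[k]}$ for $n\ge k$. Splitting $\w$ into infinitely many infinite sets, we see that $\Pi\succcurlyeq\Pi^\w$. So it suffices to show that $\Pi^\w\succcurlyeq\Tau$.

For $\varphi=(\varphi_k)_{k\in\w}\in\Pi$ and a reduced word $g=x_1^{\e_1}\cdots x_k^{\e_k}$ let $\varphi\langle g\rangle$ be the entourage $\varphi_k(x_1)\cdots(x_k)$; in particular $\varphi\langle e\rangle=\varphi_0$. To a sequence $(\varphi^m)_{m\in\w}\in\Pi^\w$ assign the neighborhood \eqref{eq:pestov} with $U_{g,m}=\varphi^m\langle g\rangle$. This is a monotone map $\Pi^\w\to\Tau$.

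To see that its image is cofinal, define monotone maps $\Phi_k:\Tau\to\U_X^{[k]}$ by
$$\Phi_0(V)=\{(x,y):xy^{-1},\,x^{-1}y\in V\},\qquad\Phi_{k+1}(V)(x)=\Phi_k(V^{[x]}).$$
We must check that $\Phi_{k+1}(V)$ is uniformly locally bounded. Choose a symmetric $W\in\Tau$ with $W^3\subset V$. By Lemma~\ref{l:cube} and the monotonicity of $\Phi_k$, the function $\Phi_{k+1}(V)$ is bounded by $\Phi_k(W^{[x]})$ on the $\Phi_0(W)$-ball around $x$.

Put $\Phi(V)=(\Phi_k(V))_{k\in\w}\in\Pi$. For $g=x_1^{\e_1}\cdots x_k^{\e_k}$ we have
$$\Phi(V)\langle g\rangle^\pm\subset V^{[x_1]\cdots[x_k]}\subset g^{-1}Vg.$$
Now let $p$ be a continuous prenorm on $G$, $V_m=\{p<2^{-m-1}\}$ and $\varphi^m=\Phi(V_m)$. Then $A_m\subset V_m$ for all $m$, so the set \eqref{eq:pestov} lies in $\{p<1\}$.
\end{proof}

For the character we need no point-finiteness. In the spirit of \cite{NT}, we fix a family of entourages first and then count the remaining choices.

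\begin{theorem}\label{t:char}
$\chi(G)\le\tau$, where $\tau=\sup\{\cof(\U_X^\mu):\w\le\mu<\kappa\}$.
\end{theorem}

\begin{proof}
Lemma~\ref{l:koenig} implies that $\tau\ge\kappa$. We construct a base at $e$ in three steps.
\smallskip

1. {\em The index set.} For each infinite cardinal $\mu<\kappa$ fix a cofinal set $\E_\mu\subset\U_X^{\mu\times\w}$ of size $\le\tau$. For each $E=(E_{\xi,n})\in\E_\mu$ fix a set $D_E\subset X$ of size $<\kappa$ that is an $E_{\xi,n}$-net for all $\xi,n$. It exists because $\kappa$ is regular and uncountable. The cardinal $\nu=|\mu\times\w\times D_E|$ is less than $\kappa$. By \eqref{eq:add} and Lemma~\ref{l:code},
$$\U_X^\nu\succcurlyeq\theta^\nu\cong(\theta^\mu)^\nu\succcurlyeq([\mu]^{<\theta})^{\mu\times\w\times D_E}.$$
So the last poset has a cofinal subset $\mathcal S_E$ of size $\le\tau$. There are at most $\tau$ triples $(\mu,E,S)$ with $E\in\E_\mu$ and $S\in\mathcal S_E$.
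\smallskip

2. {\em The neighborhoods.} Fix such a triple. Call a family $(V_{\xi,n})_{\xi<\mu,\,n\in\w}$ of symmetric subsets of $G$ {\em admissible} if for all $\xi,n$ and $d\in D_E$
$$V_{\xi,n+1}^3\subset V_{\xi,n},\qquad E_{\xi,n}^\pm\subset V_{\xi,n},\qquad\textstyle\bigcap_{\eta\in S(\xi,n,d)}V_{\eta,0}\subset V_{\xi,n}^{[d]}.$$
The constant family $G$ is admissible, and admissibility is preserved by coordinatewise intersections. So there is a smallest admissible family $(W_{\xi,n})$. We claim that $W(\mu,E,S):=W_{0,0}$ is a neighborhood of $e$.

Let $\W$ be the filter on $G$ generated by the intersections of fewer than $\theta$ sets $W_{\xi,n}$. By the first condition, each member of $\W$ contains the square of a symmetric member. Given $\xi,n$ and $x\in X$, choose $d\in D_E$ with $(d,x)\in E_{\xi,n+1}$. By Lemma~\ref{l:cube} and the third condition,
$$W_{\xi,n}^{[x]}\supset W_{\xi,n+1}^{[d]}\supset\textstyle\bigcap_{\eta\in S(\xi,n+1,d)}W_{\eta,0}.$$
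As $\theta$ is regular, it follows that $\W$ is invariant under conjugation by the elements $x^{\pm1}$, and hence by all elements of $G$. Therefore $\W$ is the neighborhood filter of the unit for a group topology, possibly non-Hausdorff. By the second condition and the definition of $\theta$, each member of $\W$ contains $U^\pm$ for some entourage $U$. So the inclusion of $X$ is uniformly continuous for this topology, and also for its supremum with the topology of $G$. By the definition of $G$ we get $\W\subset\Tau$, which proves the claim.
\smallskip

3. {\em They form a base.} For a symmetric $V\in\Tau$ choose a symmetric $V'\in\Tau$ with $(V')^3\subset V$, an entourage $U$ with $U^\pm\subset V'$, and a $U$-net $D$ of size $<\kappa$. By Lemma~\ref{l:cube}, each set $V^{[x]}$, $x\in X$, contains one of the symmetric neighborhoods $(V')^{[d]}$, $d\in D$.

Start from an arbitrary symmetric $O\in\Tau$ and close off under these choices in $\w$ steps. We obtain a family $\V\ni O$ of fewer than $\kappa$ symmetric neighborhoods with two properties: each $V\in\V$ contains the cube of a member of $\V$, and each set $V^{[x]}$ with $V\in\V$, $x\in X$ contains a member of $\V$. Write $\V=\{V_{\xi,0}:\xi<\mu\}$ with $\w\le\mu<\kappa$ and $V_{0,0}=O$. Choose $V_{\xi,n}\in\V$ for $n\ge1$ so that $V_{\xi,n+1}^3\subset V_{\xi,n}$ for all $n\in\w$.

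Take $E\in\E_\mu$ with $E_{\xi,n}^\pm\subset V_{\xi,n}$ for all $\xi,n$. Then take $S\in\mathcal S_E$ such that each set $S(\xi,n,d)$ contains an index $\eta$ with $V_{\eta,0}\subset V_{\xi,n}^{[d]}$. The family $(V_{\xi,n})$ is admissible for $(\mu,E,S)$, and hence $W(\mu,E,S)\subset O$.
\end{proof}

\section{Free topological groups: lower bounds}\label{s:lower}

Fix a point $a\in X$. Translations of a topological group are uniformly continuous, so the map $y\mapsto ya$ from $X$ to $G$ extends to a continuous endomorphism $\sigma:G\to G$. For $W\in\Tau$ and $x\in X$ consider the neighborhood
$$\Psi_W(x)=\{g\in G:x\,\sigma(g)\,x^{-1}\in W\}\in\Tau.$$
The map $W\mapsto\Psi_W$ is monotone. Moreover, $\Psi_W\in\LB(X,\Tau)$. Indeed, let $V\in\Tau$ be symmetric with $V^3\subset W$, and let $U^\pm\subset V$. Then $\Psi_V(x)\subset\Psi_W(y)$ for all $(x,y)\in U$, by the identity in the proof of Lemma~\ref{l:cube}. We are going to show that the functions $\Psi_W$ can be made arbitrarily large.

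For a topological group $M$ let $\widetilde M=(M\times M)\rtimes\langle t\rangle$ be its wreath product with a group of order two. Thus $t^2=e$, $t(m_0,m_1)t=(m_1,m_0)$, and $M\times M$ is an open subgroup of $\widetilde M$. The first lemma says that in the word $x\sigma(g)x^{-1}$ the letter $x$ and the letters of $g$ can be treated independently.

\begin{lemma}\label{l:two}
Let $M$ be a topological group, $f:G\to M$ a continuous homomorphism, and $u:X\to M$ a uniformly continuous map. For every $O\in\Tau_e(M)$ there is $W\in\Tau$ such that $u(x)f(g)u(x)^{-1}\in O$ for all $x\in X$ and $g\in\Psi_W(x)$.
\end{lemma}

\begin{proof}
Put $v(y)=f(y)u(a)^{-1}$ for $y\in X$. The map $y\mapsto(u(y),v(y))t$ is uniformly continuous, so it extends to a continuous homomorphism $\Theta:G\to\widetilde M$. For $y\in X$ we have
$$\Theta(ya)=\big(u(y)v(a),\,v(y)u(a)\big)=\big(u(y)v(a),\,f(y)\big).$$
Hence $\Theta(\sigma(g))=(f'(g),f(g))$ for all $g\in G$, where $f':G\to M$ is some homomorphism. Consequently,
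$$\Theta\big(x\sigma(g)x^{-1}\big)=\big(u(x)f(g)u(x)^{-1},\;v(x)f'(g)v(x)^{-1}\big).$$
It remains to put $W=\Theta^{-1}(O\times M)$.
\end{proof}

\begin{lemma}\label{l:key}
Let $\rho$ be a uniformly continuous pseudometric on $X$. Let $h_j:X\to[0,1]$, $j\in J$, be functions that are $1$-Lipschitz with respect to $\rho$ and such that the set $J_x=\{j:h_j(x)>0\}$ is finite for every $x\in X$. Then for every family $(V_j)_{j\in J}$ in $\Tau$ there is $W\in\Tau$ such that $\Psi_W(x)\subset V_j$ whenever $h_j(x)=1$.
\end{lemma}

\begin{proof}
We may assume that $J\ne\emptyset$. Let $H$ be the group of step functions $[0,1)\to\widetilde G$, that is, of functions which are constant on the members of a finite partition into intervals $[r,r')$. Define a homomorphism $f:G\to H^J$ and a map $u:X\to H^J$ by
$$f(g)_j(r)=(g,e),\qquad u(x)_j(r)=\begin{cases}t&\text{if }r<h_j(x),\\ e&\text{otherwise.}\end{cases}$$
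Let $M$ be the subgroup of $H^J$ generated by $f(G)\cup u(X)$. We equip $M$ with a topology as follows.

For prenorms $p,q$ on $G$ the formula
$$|z|_{p,q}=\begin{cases}\max\{p(g_0),q(g_1)\}&\text{if }z=(g_0,g_1)\in G\times G,\\ 1&\text{if }z\notin G\times G\end{cases}$$
defines a prenorm on $\widetilde G$. For a continuous prenorm $p$ and an arbitrary family $\mathbf q=(q_j)_{j\in J}$ of continuous prenorms on $G$ put
$$\|m\|_{p,\mathbf q}=\sup_{j\in J}\int_0^1|m_j(r)|_{p,q_j}\,dr,\qquad m\in M.$$
These prenorms on $M$ form a directed family, and each $m\ne e$ has a positive value under one of them. To see that their balls form a base at $e$ of a Hausdorff group topology, it remains to control conjugation. The set $f(G)\cup u(X)$ is symmetric, since $u(x)^2=e$. So it suffices to find, for each $s$ in this set and each pair $(p,\mathbf q)$, a pair $(p',\mathbf q')$ such that
$$\|sms^{-1}\|_{p,\mathbf q}\le\|m\|_{p',\mathbf q'}\quad\text{for all }m\in M.$$
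Conjugation preserves $G\times G$ and its complement in $\widetilde G$. Thus for $s=f(g)$ we can take $p'(h)=p(ghg^{-1})$ and $\mathbf q'=\mathbf q$. For $s=u(x)$ take
$$p'=\max\big(\{p\}\cup\{q_j:j\in J_x\}\big),\qquad q_j'=\max\{p,q_j\}.$$
The prenorm $p'$ is continuous because $J_x$ is finite. For all $j$ we have $|z|_{p,q_j}\le|z|_{p',q'_j}$, and for $j\in J_x$ also $|tzt|_{p,q_j}\le|z|_{p',q'_j}$. Since $u(x)_j=e$ for $j\notin J_x$, the required inequality follows. So $M$ is a topological group.

The homomorphism $f:G\to M$ is continuous, as $\|f(g)\|_{p,\mathbf q}=p(g)$. The $j$-th coordinate of $u(x)u(y)^{-1}=u(x)^{-1}u(y)$ equals $t$ on an interval of length $|h_j(x)-h_j(y)|$ and equals $e$ elsewhere. So all prenorms of this element are at most $\rho(x,y)$, and $u:X\to M$ is uniformly continuous.

Finally, choose continuous prenorms $q_j$ with $\{q_j<1\}\subset V_j$. Put $O=\{m\in M:\|m\|_{0,\mathbf q}<1\}$ and let $W$ be given by Lemma~\ref{l:two}. Suppose that $h_j(x)=1$ and $g\in\Psi_W(x)$. The $j$-th coordinate of $u(x)f(g)u(x)^{-1}\in O$ is the constant function $t(g,e)t=(e,g)$. Hence $q_j(g)<1$ and $g\in V_j$.
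\end{proof}

\begin{theorem}\label{t:lower}
The poset $\Tau=\Tau_e(\FG_u(X))$ has the following properties.
\begin{enumerate}
\item[\textup{(1)}] $\Tau\succcurlyeq\U_X^\w$.
\item[\textup{(2)}] $\Tau\succcurlyeq\Tau^D$ for every uniformly discrete set $D\subset X$.
\item[\textup{(3)}] If $X$ is not totally bounded, then $\Tau\succcurlyeq\Tau^\mu$ for every cardinal $\mu<\kappa$.
\item[\textup{(4)}] If $X$ is point-finite, then $\Tau\succcurlyeq\LB(X,\Tau)$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. This follows from fact (a) of the Introduction, but a direct proof is short. Send $W\in\Tau$ to the sequence of entourages $E_n(W)=\{(x,y):(xy^{-1})^{2^n}\in W\}$. Given entourages $U_n$, $n\in\w$, choose a bounded uniformly continuous pseudometric $\rho$ with $\{\rho<2^{-n}\}\subset U_n$ for all $n$. The map $x\mapsto\rho(x,\cdot)$ extends to a continuous homomorphism $G\to\ell_\infty(X)$. If $W$ is the preimage of the open unit ball, then $E_n(W)=\{\rho<2^{-n}\}\subset U_n$.
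\smallskip

2. Choose a uniformly continuous pseudometric $\rho$ with $\rho(d,d')\ge2$ for distinct $d,d'\in D$, and put $h_d(x)=\max\{0,1-\rho(x,d)\}$. At each point at most one of these functions is positive, and $h_d(d)=1$. By Lemma~\ref{l:key}, the monotone map $W\mapsto\Psi_W|D$ has cofinal image in $\Tau^D$.
\smallskip

3. If $X$ has a uniformly discrete subset of size $\mu$, apply (2). Otherwise $\mu$ is uncountable and exceeds the size of every uniformly discrete set. Since $\mu<\kappa$, it follows that $\mu=\lambda$ and that $\lambda$ is singular. Write $\lambda=\sum_{i<\cf(\lambda)}\lambda_i$ with $\lambda_i<\lambda$. Every cardinal below $\lambda$ is the size of a uniformly discrete set, so (2) gives
$$\Tau\succcurlyeq\Tau^{\cf(\lambda)}\succcurlyeq\textstyle\prod_{i<\cf(\lambda)}\Tau^{\lambda_i}\cong\Tau^\lambda.$$

4. We show that the monotone map $W\mapsto\Psi_W$ has cofinal image in $\LB(X,\Tau)$. Given $\varphi\in\LB(X,\Tau)$, take a point-finite uniform cover $\C$ by non-empty sets such that $V_C=\bigcap_{x\in C}\varphi(x)$ belongs to $\Tau$ for every $C\in\C$. Choose a uniformly continuous pseudometric $\rho$ such that every open $\rho$-ball of radius $1$ lies in a member of $\C$. Put
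$$h_C(x)=\inf\big(\{1\}\cup\{\rho(x,y):y\in X\setminus C\}\big).$$
The function $h_C$ is $1$-Lipschitz and vanishes outside $C$. So Lemma~\ref{l:key} applies to the families $(h_C)$ and $(V_C)$, and yields a neighborhood $W$. For each $x\in X$ there is $C\in\C$ with $h_C(x)=1$. Then $x\in C$ and $\Psi_W(x)\subset V_C\subset\varphi(x)$. Thus $\Psi_W\ge\varphi$.
\end{proof}

\section{Proof of Theorem~\ref{t:mainU}}\label{s:pf1}

As before, $\Tau=\Tau_e(\FG_u(X))$. If $X$ is totally bounded, then $\lambda=\w$ and $\kappa=\w_1$. So parts (1) and (3) of Theorem~\ref{t:lower} show that in all cases
\begin{equation}\label{eq:low}
\Tau\succcurlyeq\U_X^\mu\quad\text{for every cardinal }\mu<\kappa.
\end{equation}

1. The first statement follows from \eqref{eq:low} and Theorem~\ref{t:char}.
\smallskip

2. By Theorem~\ref{t:upper} we only need to show that $\Tau\succcurlyeq\prod_n\U_X^{[n]}$. If $X$ is totally bounded, then $\U_X^{[n]}\cong\U_X$ for all $n$, and \eqref{eq:low} applies. In general, $\Tau\succcurlyeq\U_X^{[0]}$. If $\Tau\succcurlyeq\U_X^{[n]}$, then Theorem~\ref{t:lower}(4) and Lemma~\ref{l:index}(2) give
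$$\Tau\succcurlyeq\LB(X,\Tau)\succcurlyeq\LB\big(X,\U_X^{[n]}\big)=\U_X^{[n+1]}.$$
If $X$ is not totally bounded, we conclude by Theorem~\ref{t:lower}(3) that $\Tau\succcurlyeq\Tau^\w\succcurlyeq\prod_n\U_X^{[n]}$.
\smallskip

3. Let $R=(\U_X\times\LB(X,\theta))^\lambda$. Theorems~\ref{t:collapse} and \ref{t:upper} give $R\succcurlyeq\Tau$. For the converse, note that
$$\Tau\succcurlyeq\LB(X,\U_X)\succcurlyeq\LB(X,\theta)$$
by the second statement, \eqref{eq:add} and Lemma~\ref{l:index}(2). Since $X$ is not exceptional, $\lambda<\kappa$. If $X$ is not totally bounded, then $\Tau\succcurlyeq\Tau^\lambda\cong(\Tau\times\Tau)^\lambda\succcurlyeq R$ by Theorem~\ref{t:lower}(3). If $X$ is totally bounded, then $\lambda=\w$ and $\U_X\succcurlyeq\theta\cong\LB(X,\theta)$, so $\Tau\succcurlyeq\U_X^\w\succcurlyeq R$.
\smallskip

4. Let $d<\kappa$ be the density of $X$. It is infinite, and no uniformly discrete set has size greater than $d$. So $\lambda\le d<\kappa\le\lambda^+$, and therefore $d=\lambda<\kappa$. Now \eqref{eq:low} and fact (c) of the Introduction give $\Tau\cong\U_X^\lambda$. In a metric space the union of maximal $2^{-n}$-separated sets, $n\in\w$, is dense and has size $<\kappa$. For a non-discrete metric uniformity we also have $\U_X\cong\w$. \qed

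\section{Proof of Theorem~\ref{t:mainT}}\label{s:pf2}

Let $X$ carry its universal uniformity. It is point-finite by Lemma~\ref{l:pf}, and every open equivalence relation on $X$ is an entourage. If $X$ is a $P$-space, then the zero sets of continuous pseudometrics are open equivalence relations, and so are their countable intersections; hence $\theta>\w$. Conversely, if $\theta>\w$, then $X$ is clearly a $P$-space.
\smallskip

1. The first statement is a special case of Theorem~\ref{t:mainU}(1,2).
\smallskip

2. Here $\theta=\w$. By Theorem~\ref{t:mainU}(3) and fact (b) of the Introduction, it suffices to show that
$$\U_X^\w\times C(X)\succcurlyeq\U_X^\w\times\LB(X,\w)\succcurlyeq\Tau_0(\Lc(X))$$
and to take $\lambda$-th powers. For $f\in C(X)$ put $\hat f=\max\{0,\lceil f\rceil\}\in\LB(X,\w)$. Every uniformly locally bounded function $X\to\w$ lies below a continuous real function \cite[2.1]{BL}. So the monotone map $f\mapsto\hat f$ gives the first reduction.

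For the second, use fact (b) to fix a monotone map $h:\U_X^\w\times C(X)\to\Tau_0(\Lc(X))$ with cofinal image. The formula
$$\bar h(\mathbf U,\varphi)=\textstyle\bigcup\{h(\mathbf U,f):f\in C(X),\ f\ge\varphi\}$$
defines a monotone map on $\U_X^\w\times\LB(X,\w)$. Its image is cofinal, since $\bar h(\mathbf U,\hat f)\subset h(\mathbf U,f)$.
\smallskip

3. By Theorem~\ref{t:mainU}(3) it suffices to show that $\U_X\times\LB(X,\theta)\cong\U_X\times C(X,\theta)$. The uniformity has a base of open equivalence relations, so $C(X,\theta)$ is a cofinal subset of $\LB(X,\theta)$. This gives one reduction.

For the other, let $\bar U$ be the equivalence relation generated by an entourage $U$. Send $(U,\varphi)$ to the pair formed by $U$ and the locally constant function $x\mapsto\min\varphi(\bar U[x])$. This map is monotone. It fixes each pair $(U,\varphi)$ in which $U$ is an equivalence relation and $\varphi$ is constant on its classes, and such pairs are cofinal.
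\smallskip

4. A uniformly discrete set for a compatible metric is uniformly discrete for $\U_X$. So, as in the proof of Theorem~\ref{t:mainU}(4), the density of $X$ is less than $\kappa$ and equals $\lambda$, and $\Tau_e(\FG(X))\cong\U_X^\lambda$. Since $X$ is not a $P$-space, $\U_X\succcurlyeq\w$ by \eqref{eq:add}.

If the set of non-isolated points is $\sigma$-compact, then $\w^\w\succcurlyeq\U_X$ (see \cite{LPT} or \cite[1.2]{BL}), and hence $\U_X^\lambda\cong\w^\lambda$. If $\lambda^\w=\lambda$, then $\U_X^\lambda\succcurlyeq\w^\lambda\succcurlyeq[2^\lambda]^{<\w}$ by Lemma~\ref{l:top}. On the other hand, $X$ has at most $2^\lambda$ continuous pseudometrics, so $\cof(\U_X^\lambda)\le2^\lambda$. Taking finite suprema of elements of a cofinal set, we get $[2^\lambda]^{<\w}\succcurlyeq\U_X^\lambda$. \qed

\section{Applications and examples}\label{s:ex}

We begin with the arithmetic of the character. Let $w=\cof(\U_X)$ be the uniform weight of $X$. In the next statement the powers are cardinal powers.

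\begin{corollary}
Let $X$ be a non-discrete uniform space that is not exceptional, and let $\chi=\chi(\FG_u(X))$. Then $\cf(\chi)>\lambda$ and $w\le\chi\le w^\lambda$. Under GCH, $\chi=w^\lambda$.
\end{corollary}

\begin{proof}
The inequalities follow from Theorem~\ref{t:mainU}(1) and Lemma~\ref{l:koenig}. Under GCH the inequality $\cf(\chi)>\lambda$ implies that $\chi=\chi^\lambda\ge w^\lambda$.
\end{proof}

Gong and Peng \cite[\S3]{GP} asked whether $\Tau_e(\FG_u(X))$ is Tukey equivalent to $\U_X^\w$ for every $\w$-narrow uniform space $X$. Our results locate the obstruction exactly.

\begin{corollary}\label{c:narrow}
Let $X$ be a non-discrete $\w$-narrow uniform space. Then $\Tau_e(\FG_u(X))\cong\U_X^\w$ if and only if $\add(X)>\w$ or $\U_X^\w\succcurlyeq\LB(X,\w)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{l:pf} and Theorem~\ref{t:mainU}(3), $\Tau_e(\FG_u(X))\cong\U_X^\w\times\LB(X,\theta)^\w$. This poset is equivalent to $\U_X^\w$ if and only if $\U_X^\w\succcurlyeq\LB(X,\theta)$. If $\theta>\w$, then every function in $\LB(X,\theta)$ is bounded, because every entourage has a countable net. In this case $\U_X\succcurlyeq\theta\cong\LB(X,\theta)$.
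\end{proof}

Under $\w_1=\mathfrak b$ a counterexample to the question is implicit in \cite[\S9]{BL}. The following one needs no additional axiom.

\begin{example}
There is an $\w$-narrow uniform space $X$ such that $\U_X^\w\not\succcurlyeq\Tau_e(\FG_u(X))$.
\end{example}

\begin{proof}
Fix injections $e_\beta:\beta\to\w$, $\beta<\w_1$, such that $e_\beta|\alpha$ differs from $e_\alpha$ at only finitely many places whenever $\alpha\le\beta$. They are provided by the standard construction of an Aronszajn tree \cite[II.5.9]{Kun}. For $\alpha<\w_1$ define an equivalence relation $E_\alpha$ on the set $Y=\w_1$ by
$$(\beta,\gamma)\in E_\alpha\iff\beta=\gamma\ \text{ or }\ \big(\beta,\gamma\ge\alpha\text{ and }e_\beta|\alpha=e_\gamma|\alpha\big).$$
These relations decrease, separate points, and have countably many classes each. So they form a base of an $\w$-narrow uniformity on $Y$. Let $X$ be the uniform sum of $Y$ and a convergent sequence together with its limit. Then $X$ is $\w$-narrow, $\add(X)=\w$, and $\w_1\times\w\succcurlyeq\U_X$. Hence $\w_1\times\w^\w\succcurlyeq\U_X^\w$.

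Define $\varphi_\alpha:X\to\w$ by $\varphi_\alpha(\beta)=e_\beta(\alpha)$ for $\beta\in Y$ with $\beta>\alpha$, and $\varphi_\alpha=0$ elsewhere. It is constant on the classes of $E_{\alpha+1}$, so $\varphi_\alpha\in\LB(X,\w)$. For every countably infinite set $A\subset\w_1$ the family $\{\varphi_\alpha\}_{\alpha\in A}$ is unbounded at each point $\beta>\sup A$, because $e_\beta$ is injective.

Suppose that $f:\w_1\times\w^\w\to\LB(X,\w)$ is monotone with cofinal image. Choose $p_\alpha$ with $f(p_\alpha)\ge\varphi_\alpha$ for all $\alpha<\w_1$. There is a countably infinite set $A\subset\w_1$ along which the second coordinates of the $p_\alpha$ converge in the Baire space. Then $\{p_\alpha\}_{\alpha\in A}$ is bounded, and hence so is $\{\varphi_\alpha\}_{\alpha\in A}$. This contradiction shows that $\U_X^\w\not\succcurlyeq\LB(X,\w)$. Since $\Tau_e(\FG_u(X))\succcurlyeq\LB(X,\w)$ by Theorem~\ref{t:mainU}(3), we are done.
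\end{proof}

Exceptional spaces do require the separate formulas of Theorem~\ref{t:mainT}(1).

\begin{example}
Let $\kappa$ be weakly inaccessible. Let $X=\kappa\cup\{\infty\}$, where the points of $\kappa$ are isolated and the neighborhoods of $\infty$ are the sets containing $\infty$ whose complements have size $<\kappa$. Every continuous pseudometric vanishes on a neighborhood of $\infty$, so $\U_X\cong\kappa$ and $\lambda(X)=\kappa(X)=\kappa$. Theorem~\ref{t:mainT}(1) gives $\chi(\FG(X))=\kappa$, whereas $\cof(\U_X^{\lambda(X)})>\kappa$ by Lemma~\ref{l:koenig}.
\end{example}

Not every uniform space is point-finite \cite{Pel}. For the remaining uniform spaces we have computed the character of $\FG_u(X)$. Their cofinal type is known to us only under the density assumption of Theorem~\ref{t:mainU}(4); in general we have just the bounds \eqref{eq:low} and Theorem~\ref{t:upper}.

\begin{problem}
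Does the equivalence $\Tau_e(\FG_u(X))\cong\prod_{n\in\w}\U_X^{[n]}$ hold for uniform spaces that are not point-finite?
\end{problem}

\end{document}
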